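# On the exponent of the sandpile group of rectangular grids

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $G(m,n)$ be the sandpile group of the $m\times n$ grid. Its order is $e^{(\kappa+o(1))mn}$, where $\kappa=1.166\ldots$. We study its exponent, and the periods obtained by repeatedly adding a grain at one site or at all sites. For every large grid we show that the logarithms of these numbers are at least $(mn)^{2/3-o(1)}$. In particular, the period of the centrally driven sandpile on a square grows superexponentially in the side. For almost all grids with $n$ large compared with $m^2$ we find the exact asymptotics. For these grids $G(m,n)$ has a cyclic subgroup of order $|G(m,n)|^{1-o(1)}$. They make up two thirds of all grids counted by area. The exact asymptotics for squares remain open.

## 1 Introduction

In the sandpile model of Bak, Tang and Wiesenfeld [2], a site of a rectangular grid that holds four or more grains passes one grain in each direction. Grains that cross the boundary are lost. The recurrent configurations form a finite abelian group, the cokernel of the toppling matrix [7]. If a fixed configuration $\mathbf w$ is added again and again to a recurrent pile, then the motion is periodic, and its period is the order of $\mathbf w$ in the group. The exponent of the group is the longest possible period.

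The order of a sandpile group is a determinant and is easy to estimate. The exponent is an arithmetic quantity, and much less is known about it. Toumpakari [17] computed it for balls in regular trees, and Levine [11] found the structure of those groups. There the logarithm of the exponent is only of order $(\log|V|)^2$, where $V$ is the vertex set. At the other extreme, the sandpile group of a dense random graph is cyclic with positive limiting probability [15].

For the square lattice the question goes back to Wiesenfeld, Theiler and McNamara [18], who drove a square at its centre. The period was computed for small squares in [13] and [8]. Dhar, Ruelle, Sen and Verma [8] proved that the group of the $n\times n$ square has rank $n$. Swanson asked for the order of the all-ones configuration [9]. Recent work concerns individual primes, especially the prime 2 [1, 19, 20]. The only general lower bound for the exponent that we know comes from the order and the rank. For a square it is $e^{cn}$, while the order is $e^{(\kappa+o(1))n^2}$.

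In this paper we raise the lower bound for squares to $\exp(n^{4/3-o(1)})$, as a case of a bound for all grids. We then show that for most long grids the exponent and the order have asymptotically equal logarithms, although the rank of these groups can be large. For the same grids we obtain the growth of the period of every site, and of the order in Swanson's question. We do not obtain the true order of growth for squares.

The ideas taken from elsewhere are the following. The relation between eigenvalues and orders in Section 3 is in the spirit of [12] and [16]. Section 6 uses Stepanov's method in Wronskian form, which was applied to roots of unity on curves over finite fields in [10] and [6]. Those results count solutions modulo one large prime. We need all prime powers at once, so we work over $\mathbb Z$ and control the leading coefficient of the auxiliary polynomial. Section 7 uses a pigeonhole argument of Matthews [14]. For a fixed width $m$, the common divisors that occur there can also be bounded by the subspace theorem [3, 4, 5], but those bounds are not uniform in $m$.

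## 2 Main results

Let $V=\{1,\dots,m\}\times\{1,\dots,n\}$. Let $\Delta$ be the $V\times V$ matrix with entry $4$ on the diagonal, $-1$ for neighboring sites and $0$ elsewhere. Then
$$G(m,n):=\mathbb Z^V/\Delta\mathbb Z^V.$$

**Notation:**

(i) We denote the order of $G(m,n)$ by $g(m,n)$ and its exponent by $\exp(m,n)$.

(ii) A *drive* is a standard basis vector $\mathbf x_{ij}$ of $\mathbb Z^V$, or the all-ones vector $\mathbf 1$. The *period* $T(\mathbf w)$ of a drive is its order in $G(m,n)$. Thus $T(\mathbf w)\le\exp(m,n)\le g(m,n)$.

(iii) The letters $c$ and $C$ denote positive absolute constants, which may change from line to line. All implied constants are absolute.

**Theorem 2.1** *If $mn$ is sufficiently large, then every drive $\mathbf w$ satisfies*
$$\log\exp(m,n)\ \ge\ \log T(\mathbf w)\ \ge\ c\,\frac{(mn)^{2/3}}{(\log mn)^{1/3}}.$$

Put $a:=m+1$ and $b:=n+1$. For $(k,l)\in V$, the vector
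$$\mathbf e_{kl}(i,j):=\frac{\sin(\pi ik/a)}{\sin(\pi k/a)}\cdot\frac{\sin(\pi jl/b)}{\sin(\pi l/b)}$$
is an eigenvector of $\Delta$ with eigenvalue
$$\varepsilon_{kl}:=4-2\cos(\pi k/a)-2\cos(\pi l/b).$$

**Definition 2.2** Let $P(\mathbf w)$ be the product of the $\varepsilon_{kl}$ over all $(k,l)$ with $\mathbf e_{kl}\cdot\mathbf w\ne0$.

We shall see that $P(\mathbf w)$ is an integer divisible by $T(\mathbf w)$. For the corner site, $P(\mathbf x_{11})=g(m,n)$. The next theorem says that this upper bound for the period is nearly attained on average, uniformly in the width.

**Theorem 2.3** *For all $m,N\ge1$,*
$$\frac1N\sum_{n=1}^N\ \max_{\mathbf w}\ \log\frac{P(\mathbf w)}{T(\mathbf w)}\ \le\ Cm^2\sqrt N,$$
*where the maximum is over all drives of the $m\times n$ grid. In particular, the average of $\log\big(g(m,n)/\exp(m,n)\big)$ over $n\le N$ is at most $Cm^2\sqrt N$.*

**Notation:** Let $\gamma(\theta):=\operatorname{arccosh}(2-\cos\theta)$ and $\kappa:=\frac1\pi\int_0^\pi\gamma(\theta)\,d\theta$. This is the spanning tree entropy of $\mathbb Z^2$, which equals $4/\pi$ times Catalan's constant.

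**Corollary 2.4** *Let $m\to\infty$ and $N/m^2\to\infty$. For all but $o(N)$ of the integers $n\le N$ the following asymptotic equalities hold, uniformly in $n$ and in the site $(i,j)$:*
$$\log\exp(m,n)\sim\log g(m,n)\sim\kappa mn,$$
$$\log T(\mathbf x_{ij})\sim\kappa\,\big(a-\gcd(i,a)\big)\big(b-\gcd(j,b)\big),\qquad \log T(\mathbf 1)\sim\frac{\kappa mn}4.$$

**Corollary 2.5** *Fix $\epsilon>0$. Among the pairs $(m,n)$ with $mn\le X$, the proportion with $\exp(m,n)\ge g(m,n)^{1-\epsilon}$ is at least $2/3-o(1)$ as $X\to\infty$.*

For most grids with comparable sides, the power $2/3$ in Theorem 2.1 can be raised to $3/4$.

**Theorem 2.6** *Let $0<\epsilon<1$, let $N\ge N_0(\epsilon)$ and let $m\le N$. For all but at most $\epsilon N$ of the integers $n\in(N,2N]$, every drive satisfies*
$$\log T(\mathbf w)\ge c\min\{mN,\ \epsilon N^{3/2}\}.$$

## 3 Sandpile groups: general theory

Divisibility always refers to the ring of algebraic integers.

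**Lemma 3.1** *Let $\Delta$ be a nonsingular symmetric integer matrix. Let $(\mathbf e_s)$ be a basis of eigenvectors whose entries are algebraic integers, with eigenvalues $\varepsilon_s$. Let $\mathbf w$ be an integer vector of order $T$ in the cokernel of $\Delta$, and put $S:=\{s:\mathbf e_s\cdot\mathbf w\ne0\}$.*

*(i) For every $s$, the number $\varepsilon_s$ divides $T\,(\mathbf e_s\cdot\mathbf w)$.*

*(ii) If $F(t):=\prod_{s\in S}(\varepsilon_s-t)$ lies in $\mathbb Z[t]$, then $T$ divides $\prod_{s\in S}\varepsilon_s$.*

**Proof:** Write $T\mathbf w=\Delta\mathbf z$ with $\mathbf z$ integral. Then $T(\mathbf e_s\cdot\mathbf w)=\varepsilon_s(\mathbf e_s\cdot\mathbf z)$, which gives (i). The vector $F(\Delta)\mathbf w$ is orthogonal to every $\mathbf e_s$, so it is zero. Hence $F(0)\mathbf w$ is $\Delta$ times an integer vector, which gives (ii). □

## 4 Preliminaries and notation

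The entries of $\mathbf e_{kl}$ are fixed integer polynomials in $2\cos(\pi k/a)$ and $2\cos(\pi l/b)$. So they are algebraic integers, and Galois automorphisms permute the pairs $(\mathbf e_{kl},\varepsilon_{kl})$. The hypothesis of Lemma 3.1(ii) therefore holds, and $T(\mathbf w)\mid P(\mathbf w)$.

For $1\le k\le m$ put
$$\zeta_k:=e^{\pi\sqrt{-1}\,k/a},\qquad\gamma_k:=\gamma(\pi k/a),\qquad\alpha_k:=e^{\gamma_k}.$$
Then
$$\zeta_k+\zeta_k^{-1}+\alpha_k+\alpha_k^{-1}=4.\tag{1}$$
So $\alpha_k$ is an algebraic unit. Its conjugates have the form $\alpha_{k'}^{\pm1}$ and lie in $(1/6,6)$. With $\omega=e^{\pi\sqrt{-1}\,l/b}$ we have
$$\varepsilon_{kl}=\alpha_k^{-1}(\alpha_k-\omega)(\alpha_k-\omega^{-1}).\tag{2}$$
Since $\gamma(\theta)=2\operatorname{arcsinh}(\sin(\theta/2))$, the function $\gamma$ is increasing and concave on $[0,\pi]$, and $\theta/2\le\gamma(\theta)\le\theta$.

**Lemma 4.1** *We have $\mathbf e_{kl}\cdot\mathbf x_{ij}\ne0$ exactly when $a\nmid ik$ and $b\nmid jl$. We have $\mathbf e_{kl}\cdot\mathbf 1\ne0$ exactly when $k$ and $l$ are odd. If $\mathbf w$ is a drive and $\mathbf e_{kl}\cdot\mathbf w\ne0$, then $\varepsilon_{kl}$ divides $4ab\,T(\mathbf w)$.*

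**Proof:** Let
$$s_i:=\frac{\sin(\pi ik/a)}{\sin(\pi k/a)}=\zeta_k^{1-i}\,\frac{1-\zeta_k^{2i}}{1-\zeta_k^2}.$$
This vanishes exactly when $a\mid ik$. Otherwise it divides $1-\zeta_k^{2i}$, which divides $a$.

Summing the recurrence $2\cos(\pi k/a)s_i=s_{i-1}+s_{i+1}$ over $1\le i\le m$ gives
$$\big(2-2\cos(\pi k/a)\big)\sum_{i=1}^m s_i=1+(-1)^{k+1}.$$
So $\sum_is_i$ is zero for even $k$ and divides $2$ for odd $k$.

The same holds in the second coordinate. Hence every nonzero $\mathbf e_{kl}\cdot\mathbf w$ divides $4ab$, and Lemma 3.1(i) applies. □

**Lemma 4.2** *Let $a':=\gcd(i,a)$ and $b':=\gcd(j,b)$. Then*
$$\log P(\mathbf x_{ij})=\kappa(a-a')(b-b')+O(a+b),\qquad\log P(\mathbf 1)=\frac{\kappa ab}4+O(a+b).$$
*If $m\le n$ and $n$ is sufficiently large, then $\log P(\mathbf w)\ge cmn$ for every drive.*

**Proof:** By (2),
$$\prod_{l:\,b\nmid jl}\varepsilon_{kl}=\frac{\sinh(b\gamma_k)}{\sinh(b'\gamma_k)}.$$
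This lies between $e^{(b-b')\gamma_k}$ and $e^{(b-b')\gamma_k}/(1-e^{-2\gamma_k})$. Since $2\gamma_k\ge\pi k/a$, we have $\sum_k|\log(1-e^{-2\gamma_k})|=O(a)$. Therefore
$$\log P(\mathbf x_{ij})=(b-b')\sum_{k:\,a\nmid ik}\gamma_k+O(a).\tag{3}$$

Again by (2), the product of the $\varepsilon_{kl}$ over odd $l$ is $\alpha_k^{-\lfloor b/2\rfloor}(\alpha_k^b+1)$, divided by $\alpha_k+1$ if $b$ is odd. Therefore
$$\log P(\mathbf 1)=\frac b2\sum_{k\text{ odd}}\gamma_k+O(a).\tag{4}$$

The sum in (3) is $\sum_{0<k<a}\gamma(\pi k/a)-\sum_{0<k<a'}\gamma(\pi k/a')$. As $\gamma$ is monotone, it equals $\kappa(a-a')+O(1)$. Likewise the sum in (4) equals $\kappa a/2+O(1)$.

Each of the sums in (3) and (4) has at least $a/3$ terms, and $\gamma_k\ge\pi k/(2a)$, so each is at least $ca$. Since $b-b'\ge b/2$, the last assertion follows. □

Let $K$ be a number field containing the finitely many algebraic numbers under discussion, and let $\mathcal O$ be its ring of integers. With each prime ideal $\mathfrak p$ we associate the valuation
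$$v(z):=\frac{\log|\mathcal O/\mathfrak p|}{[K:\mathbb Q]}\operatorname{ord}_{\mathfrak p}(z).$$
The symbol $\sum_v$ denotes the sum over all these valuations. For $z\ne0$, the sum $\sum_vv(z)$ is the average of $\log|z'|$ over the conjugates $z'$ of $z$.

**Definition 4.3** For a valuation $v$ and a drive $\mathbf w$ put
$$z_k:=\max_{\omega^{2b}=1}v(\alpha_k-\omega),\qquad\tau:=v\big(4ab\,T(\mathbf w)\big),\qquad t_k:=\min\{z_k,\tau\}.$$
Put $M(\mathbf w):=\sum_v\sum_{k=1}^mt_k$.

The numbers $z_k$ do not depend on the drive, and
$$\sum_v\tau=\log\big(4ab\,T(\mathbf w)\big).\tag{5}$$

**Lemma 4.4** *We have $\log P(\mathbf w)\le M(\mathbf w)+m\log(2b)$. In particular, $M(\mathbf w)\ge cmn$ if $m\le n$ and $n$ is sufficiently large.*

**Proof:** Fix $v$ and $k$. By (2), the product of the $\varepsilon_{kl}$ with $\mathbf e_{kl}\cdot\mathbf w\ne0$ is a unit times $\prod_{\omega\in\Omega}(\alpha_k-\omega)$, where $\Omega$ is a set of distinct $2b$-th roots of unity. If $\Omega$ is nonempty, choose $\omega_0\in\Omega$ maximizing $v(\alpha_k-\omega_0)$. By Lemma 4.1, $v(\alpha_k-\omega_0)\le t_k$.

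For the other $\omega\in\Omega$, the ultrametric inequality gives $v(\alpha_k-\omega)\le v(\omega_0-\omega)$. The product of these differences $\omega_0-\omega$ divides $2b$. So the whole product has valuation at most $t_k+v(2b)$. Now sum over $k$ and $v$. The second assertion follows from Lemma 4.2. □

By (5) and Lemma 4.4, the period is large if $z_k$ is rarely large for many $k$ at the same valuation. Sections 6 and 7 prove this in two different ways.

## 5 Table of notation

| Symbol | Meaning |
|---|---|
| $a,\ b$ | $m+1,\ n+1$ |
| $T(\mathbf w)$ | order of the drive $\mathbf w$ in $G(m,n)$ |
| $P(\mathbf w)$ | product of the eigenvalues seen by $\mathbf w$ (Definition 2.2) |
| $(\zeta_k,\alpha_k)$ | the points (1) of the curve $x+x^{-1}+y+y^{-1}=4$ |
| $v$ | normalized valuation of $K$ |
| $z_k,\ \tau,\ t_k,\ M(\mathbf w)$ | see Definition 4.3 |
| $\rho_k$ | $(\alpha_k-\alpha_k^{-1})^2$; all its conjugates lie in $(0,32)$ |
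| $D(m,n)$ | $\sum_v\sum_{k<k'}\min\{z_k,z_{k'}\}$ |

## 6 A lower bound for every grid

In this section we prove Theorem 2.1. By symmetry we may assume $m\le n$. Put $A:=mn$. The main step is the following.

**Proposition 6.1** *There is an absolute constant $C_1$ with the following property. Let $r$ be an integer with $C_1A^{1/3}\le r\le m$. Then there is a nonzero integer $Z_r$ with*
$$\log|Z_r|\le C\,\frac{A^2\log A}{r^4}$$
*such that, for every $v$, fewer than $r$ indices $k$ satisfy*
$$z_k>v(Z_r)+A^{1/3}v(\rho_k).$$

We work in the ring
$$\mathcal R:=\mathbb Z[x^{\pm1},y^{\pm1}]/(x+x^{-1}+y+y^{-1}-4).$$
It is free over $\mathbb Z[x^{\pm1}]$ with basis $1,y$. The element
$$\rho:=(y-y^{-1})^2=x^{-2}(x-1)^2(x^2-6x+1)$$
is not a square in $\mathbb C(x)$, so $\mathcal R\otimes\mathbb C$ is a domain. By (1), elements of $\mathcal R$ can be evaluated at the points $(\zeta_k,\alpha_k^{\pm1})$, and the values are algebraic integers.

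Let $\sigma$ be the automorphism $y\mapsto y^{-1}$. Define a derivation by
$$\delta(x^py^q):=\big(p(y-y^{-1})-q(x-x^{-1})\big)x^py^q.\tag{6}$$
It kills the defining relation, so it acts on $\mathcal R$.

The *size* of a Laurent polynomial is the largest value of $|p|+|q|$ over its monomials $x^py^q$. Its *length* is the sum of the absolute values of its coefficients.

**Note:** In $\mathcal R$, the element $y^q+y^{-q}$ with $q\ge1$ is a Laurent polynomial in $x$ of size $q$ and length at most $7^q$. This follows by induction from $y+y^{-1}=4-x-x^{-1}$. Hence a $\sigma$-invariant Laurent polynomial of size at most $E$ and length at most $H$ equals, in $\mathcal R$, an element of $\mathbb Z[x^{\pm1}]$ of size at most $E$ and length at most $7^EH$.

Put $U:=x^{2a}$ and $Y:=y^{2b}$. Let $\mathcal I$ be the ideal $(U-1,Y-1)$ of $\mathcal R$.

**Lemma 6.2** *Under the hypothesis of Proposition 6.1 there are a positive integer $J\le\min\{A^{1/3},\,CA/r^2\}$ and a nonzero polynomial $F\in\mathbb Z[x]$ such that:*

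*(i) $\deg F<rJ$;*

*(ii) the leading coefficient $c_F$ of $F$ satisfies $\log|c_F|\le CJ^2\log A$;*

*(iii) $\rho^tF^{(t)}\in\mathcal I$ for $0\le t<J$.*

**Proof:** Put
$$I:=\lceil40b/r\rceil,\qquad I':=\lceil40a/r\rceil,\qquad J:=II'+1,\qquad B:=rJ/40.$$
Then $aI\le B$ and $bI'\le B$. Since $r\le m\le n$, we have $J\le CA/r^2$. If $C_1$ is large enough, it follows that
$$J\le A^{1/3},\qquad J^2\le B,\qquad I'<2m.$$
As $a\le B$, we can choose an integer $L$ with $9B<2aL\le11B$.

Let $\mu_1,\dots,\mu_{J-1}$ be the monomials $U^{-i}Y^{-j}$ with $1\le i\le I$ and $1\le j\le I'$. Let $\mu_J:=U^{-L}$. This last monomial is included only to control the leading coefficient. Write
$$\operatorname{Wr}(\phi_1,\dots,\phi_J):=\det(\delta^t\phi_\nu)_{0\le t<J,\ 1\le\nu\le J},$$
and put $W:=\operatorname{Wr}(\mu_1-1,\dots,\mu_J-1)$.

*Step 1: the form of $W$.* Let $\mu$ be one of $1,\mu_1,\dots,\mu_J$. By (6), $\delta^t\mu=p_t(\mu)\mu$, where $p_t(\mu)$ has size at most $t$. For $t<J$ the size of $\delta^t\mu$ is at most $11B+J\le rJ$, so $p_t(\mu)$ has length at most $(2rJ)^t$.

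Expand $W$ by multilinearity. The terms containing the constant function twice vanish, and we obtain
$$\Psi:=\frac W{\mu_1\cdots\mu_J}=f_0-\sum_{\nu=1}^Jf_\nu\mu_\nu^{-1}.$$
Here $f_0=\det(p_t(\mu_\nu))$, and $f_\nu$ is the same determinant with $\mu_\nu$ replaced by $1$. Each of these determinants has size at most $J^2/2\le B$ and length at most $J!\,(2rJ)^{J^2/2}$. Writing $f:=f_J$, we have
$$\Psi=\Phi-f\,x^{2aL},$$
where $\Phi$ has size at most $5B$.

*Step 2: $f\ne0$ in $\mathcal R$.* Up to a monomial, $f$ is $\operatorname{Wr}(\mu_1,\dots,\mu_{J-1},1)$. On the fraction field of $\mathcal R\otimes\mathbb C$, the derivation $\delta$ is a nonzero multiple of $d/dx$, so its constants are $\mathbb C$. It therefore suffices to show that $\mu_1,\dots,\mu_{J-1},1$ are linearly independent over $\mathbb C$.

A dependence gives a nonzero polynomial $R$, of degree at most $I'$ in its second variable, with $R(U,Y)=0$. After dividing by a power of $U-1$ we may assume that $R(1,\cdot)$ is not the zero polynomial. Evaluation at $(\zeta_k,\alpha_k^{\pm1})$ shows that $R(1,\cdot)$ has the $2m$ distinct roots $\alpha_k^{\pm2b}$. This contradicts $I'<2m$.

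*Step 3: the polynomial $F$.* We have
$$\Psi\Psi^\sigma=ff^\sigma x^{4aL}-(f\Phi^\sigma+f^\sigma\Phi)\,x^{2aL}+\Phi\Phi^\sigma.$$
By the Note, the three terms lie in $\mathbb Z[x^{\pm1}]$. Their exponents lie respectively in
$$[4aL-2B,\,4aL+2B],\qquad[2aL-6B,\,2aL+6B],\qquad[-10B,\,10B].$$
The first interval lies strictly to the right of the other two, and $ff^\sigma\ne0$ by Step 2.

Hence $F:=x^{\lfloor10B\rfloor}\Psi\Psi^\sigma$ is a nonzero polynomial of degree at most $34B<rJ$. Its leading coefficient is that of $ff^\sigma$. By the Note,
$$|c_F|\le7^{J^2}(J!)^2(2rJ)^{J^2}.$$
This proves (i) and (ii).

*Step 4: vanishing.* The derivative $\delta^tW$ is an integer combination of determinants $\det\big(\delta^{s_i}(\mu_\nu-1)\big)$ with $0\le s_1<\dots<s_J$ and $\sum_is_i=\binom J2+t$. If $t<J$, then $s_1=0$, so the first row has all its entries in $\mathcal I$. Thus $\delta^tW\in\mathcal I$ for $t<J$. Since $F$ is a multiple of $W$ in $\mathcal R$, the Leibniz rule gives $\delta^tF\in\mathcal I$ for $t<J$.

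Let $\partial:=x^{-1}(y-y^{-1})\delta$. Then $\partial^tF\in\mathcal I$ for $t<J$ as well. On $\mathbb Z[x^{\pm1}]$ we have $\partial=\rho\,d/dx$, so
$$\rho^{t+1}F^{(t+1)}=(\partial-t\rho')\big(\rho^tF^{(t)}\big).$$
By induction, $\rho^tF^{(t)}$ is a $\mathbb Z[x^{\pm1}]$-combination of $F,\partial F,\dots,\partial^tF$. This proves (iii). □

**Lemma 6.3** *Let $F\in K[x]$ have degree less than $rJ$. Let $\xi_1,\dots,\xi_r\in K$ be distinct $2a$-th roots of unity. Assume $v\big(F^{(t)}(\xi_i)/t!\big)\ge e$ for all $i$ and all $t<J$. Then every coefficient of $F$ has valuation at least $e-2Jv(2a)$.*

**Proof:** Write the partial fraction decomposition
$$\frac F{\prod_i(x-\xi_i)^J}=\sum_{i=1}^r\sum_{s=1}^J\frac{c_{is}}{(x-\xi_i)^s}.$$
Fix $i$ and put $d_j:=\xi_i-\xi_j$. Then $c_{is}$ is the coefficient of $h^{J-s}$ in
$$F(\xi_i+h)\prod_{j\ne i}d_j^{-J}(1+h/d_j)^{-J}.$$
The product of the $d_j$ divides $2a$. So for $t<J$, the coefficient of $h^t$ in the product over $j$ has valuation at least $-(J+t)v(2a)$. Hence $v(c_{is})\ge e-2Jv(2a)$. Clearing denominators expresses $F$ as a combination of polynomials in $\mathcal O[x]$ with coefficients $c_{is}$. □

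**Proof of Proposition 6.1:** Take $J$ and $F$ from Lemma 6.2 and put
$$Z_r:=c_F\,J!\,(2a)^{2J}.$$
The bound on $\log|Z_r|$ follows from (ii) and $J\le CA/r^2$.

At the point $(\zeta_k,\alpha_k)$, every element of $\mathcal I$ takes a value divisible by $\alpha_k^{2b}-1$, and $v(\alpha_k^{2b}-1)\ge z_k$. So (iii) gives
$$v\big(F^{(t)}(\zeta_k)/t!\big)\ge z_k-A^{1/3}v(\rho_k)-v(J!)\qquad(t<J).$$
If $r$ indices satisfied the inequality in the Proposition, then Lemma 6.3 would show that every coefficient of $F$ has valuation greater than $v(c_F)$. This is false for the leading coefficient. □

**Proof of Theorem 2.1:** Put $t_k':=\max\{0,\ t_k-A^{1/3}v(\rho_k)\}$. We have $\sum_vv(\rho_k)\le\log32$ and $A^{1/3}\le n^{2/3}$. So Lemma 4.4 gives, for large $A$,
$$\sum_v\sum_kt_k'\ \ge\ M(\mathbf w)-mA^{1/3}\log32\ \ge\ c_0A,\tag{7}$$
where $c_0>0$ is absolute.

Let $r_0:=\lceil C_2(A\log A)^{1/3}\rceil$, with $C_2\ge C_1$. Fix $v$. All the $t_k'$ are at most $\tau$. For $r_0<r\le m$, the $r$-th largest of them is at most $v(Z_r)$, by Proposition 6.1. Summing over $v$ and using (5), we obtain
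$$\sum_v\sum_kt_k'\ \le\ r_0\log\big(4ab\,T(\mathbf w)\big)+\sum_{r>r_0}\frac{CA^2\log A}{r^4}.$$
The last sum is at most $CA/C_2^3$. Choose $C_2$ so that this is at most $c_0A/2$. By (7),
$$\log\big(4ab\,T(\mathbf w)\big)\ge\frac{c_0A}{2r_0}.$$
Since $4ab\le16A$, the theorem follows. □

## 7 The exponent on average

In this section we prove Theorems 2.3 and 2.6. The units $\alpha_k$ depend on $m$ but not on $n$, which lets us treat all lengths $n\le N$ together.

**Lemma 7.1** *If $k\ne k'$, then $\alpha_k$ and $\alpha_{k'}$ are multiplicatively independent.*

**Proof:** Let $\theta:=\pi k/a$ and $\theta':=\pi k'/a$. Assume that $s\gamma(\theta)=s'\gamma(\theta')$ with positive integers $s,s'$.

For an automorphism $\phi$ of $\overline{\mathbb Q}$, define $\theta_\phi\in(0,\pi)$ by $\phi(\cos\theta)=\cos\theta_\phi$, and define $\theta'_\phi$ likewise. Then $\phi(\alpha_k)=e^{\pm\gamma(\theta_\phi)}$. Applying $\phi$ to $\alpha_k^s=\alpha_{k'}^{s'}$ gives
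$$s\gamma(\theta_\phi)=s'\gamma(\theta'_\phi).\tag{8}$$
So $\theta_\phi\mapsto\theta'_\phi$ is a well-defined increasing bijection, and $\mathbb Q(\cos\theta)=\mathbb Q(\cos\theta')$.

Let $q$ and $q'$ be the orders of $\zeta_k$ and $\zeta_{k'}$. We may assume $3\le q\le q'$. The smallest values of $\theta_\phi$ and $\theta'_\phi$ are $2\pi/q$ and $2\pi/q'$. If $q=q'$, then (8) gives $s=s'$ and so $k=k'$. If $q<q'$, then equality of the two real cyclotomic fields leaves two cases.

*Case 1: $q,q'\in\{3,4,6\}$.* The two units are among $(5+\sqrt{21})/2$, $2+\sqrt3$ and $(3+\sqrt5)/2$. These lie in different quadratic fields, so a common power would be a rational unit greater than $1$. This is impossible.

*Case 2: $q\ge5$ is odd and $q'=2q$.* Put $t:=\pi/q\le\pi/5$. Applying (8) to the smallest and to the largest angles gives
$$\frac{\gamma(2t)}{\gamma(t)}=\frac{\gamma(\pi-t)}{\gamma(\pi-2t)}.$$
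By concavity, $\gamma(\theta)/\theta$ is decreasing. So the right side is at most $(\pi-t)/(\pi-2t)\le4/3$. Since $\gamma(t)\le t$ and $2t\le\pi/2$, the left side is at least
$$\frac4\pi\,\gamma(\pi/2)=\frac4\pi\log(2+\sqrt3)>\frac32.$$
This is a contradiction. □

Recall that $D(m,n):=\sum_v\sum_{k<k'}\min\{z_k,z_{k'}\}$.

**Proposition 7.2** *For all $m,N\ge1$ we have $\sum_{n\le N}D(m,n)\le Cm^2N^{3/2}$.*

**Proof:** Take one field $K$ for all $n\le N$. Fix $k\ne k'$ and write $\alpha:=\alpha_k$ and $\beta:=\alpha_{k'}$. It suffices to prove
$$\sum_v\sum_{n\le N}\min\{z_k,z_{k'}\}\le CN^{3/2}.\tag{9}$$

For a valuation $v$ and a real number $e>0$, let $\mathfrak a:=\{z\in\mathcal O:v(z)\ge e\}$. Let $q(v,e)$ be the order of the subgroup of $(\mathcal O/\mathfrak a)^\times$ generated by $\alpha$ and $\beta$. It does not depend on $n$.

If $\min\{z_k,z_{k'}\}\ge e$, then this subgroup lies in the image of the group of $2b$-th roots of unity. So $q(v,e)$ divides $2(n+1)$. This happens for at most $4N/q(v,e)$ integers $n\le N$, and for none if $q(v,e)>4N$. Integrate over $e$, and group the values of $q(v,e)$ into intervals $(Q/2,Q]$, where $Q$ is a power of $2$. We obtain
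$$\sum_{n\le N}\min\{z_k,z_{k'}\}\ \le\sum_{Q=2^j\le8N}\frac{8N}Q\ \operatorname{meas}\{e>0:q(v,e)\le Q\}.\tag{10}$$

Put
$$\Pi_Q:=\prod(\alpha^s\beta^{s'}-1),$$
where the product is over all integer pairs $(s,s')\ne(0,0)$ with $|s|,|s'|\le\sqrt Q$. By Lemma 7.1, $\Pi_Q$ is a nonzero algebraic integer.

There are more than $Q$ pairs with $0\le s,s'\le\sqrt Q$. So if $q(v,e)\le Q$, then two of the corresponding units $\alpha^s\beta^{s'}$ agree modulo $\mathfrak a$, and hence $e\le v(\Pi_Q)$. The measure in (10) is therefore at most $v(\Pi_Q)$.

The product $\Pi_Q$ has at most $9Q$ factors. All conjugates of each factor are at most $6^{2\sqrt Q}$ in absolute value. Hence $\sum_vv(\Pi_Q)\le CQ^{3/2}$. Summing (10) over $v$ gives (9). □

**Proof of Theorem 2.3:** Fix $v$. The largest $t_k$ is at most $\tau$, and each of the others equals its minimum with the largest. So
$$\sum_kt_k\le\tau+\sum_{k<k'}\min\{z_k,z_{k'}\}.$$
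Summing over $v$ and using (5) and Lemma 4.4, we obtain for every drive
$$\log\frac{P(\mathbf w)}{T(\mathbf w)}\le D(m,n)+m\log(2b)+\log(4ab).$$
The first assertion follows from Proposition 7.2. For the second, take $\mathbf w=\mathbf x_{11}$. □

**Proof of Theorem 2.6:** Let $R(v,e)$ be the number of $k$ with $t_k\ge e$. It vanishes for $e>\tau$. Writing $M:=M(\mathbf w)$ and $D:=D(m,n)$, we have
$$\sum_v\int_0^\infty R\,de=M,\qquad\sum_v\int_0^\infty R^2\,de\le M+2D.$$
By (5) and the Cauchy–Schwarz inequality,
$$\log\big(4ab\,T(\mathbf w)\big)\ge\frac{M^2}{M+2D}.\tag{11}$$

For $n\in(N,2N]$, Lemma 4.4 gives $M\ge cmN$. By Proposition 7.2, we have $D\le Cm^2\sqrt N/\epsilon$ for all but at most $\epsilon N$ of these $n$. For such $n$, the right side of (11) is at least $c\min\{mN,\epsilon N^{3/2}\}$. Since $\log(4ab)=O(\log N)$, the theorem follows. □

## 8 Asymptotic evaluation

**Proof of Corollary 2.4:** Let $\vartheta:=m/\sqrt N$, so that $\vartheta\to0$. Discard the integers $n\le\vartheta^{1/3}N$, and those for which some drive has
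$$\log\frac{P(\mathbf w)}{T(\mathbf w)}>\vartheta^{2/3}mN.$$
By Theorem 2.3 we have discarded $O(\vartheta^{1/3}N)$ integers. For the remaining $n\le N$ we have $n\ge N^{5/6}\to\infty$, and every drive satisfies
$$0\le\log P(\mathbf w)-\log T(\mathbf w)\le\vartheta^{1/3}mn.$$

The main terms in Lemma 4.2 are at least $\kappa ab/4$, so the formulas for the periods follow. The formula for the exponent follows from
$$T(\mathbf x_{11})\le\exp(m,n)\le g(m,n)=P(\mathbf x_{11}).\qquad\square$$

**Proof of Corollary 2.5:** There are $(1+o(1))X\log X$ pairs with $mn\le X$. Apply Corollary 2.4 with $N:=\lfloor X/m\rfloor$ to each $m$ with $\log X\le m\le X^{1/3}/\log X$. The proof above is uniform in this range. We obtain $(1/3-o(1))X\log X$ pairs with the required property.

Their transposes have the same property. At most $X^{2/3}$ pairs are counted twice. □

## 9 Questions for further study

For squares we have $\varepsilon_{kl}=\varepsilon_{lk}$. The product of the distinct eigenvalues annihilates the group, by the argument of Lemma 3.1(ii). We expect this symmetry to be the only substantial obstruction to cyclicity.

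**Conjecture 9.1** *As $n\to\infty$ we have $\log\exp(n,n)\sim\kappa n^2/2$. For odd $n$, the logarithm of the period of the central site is asymptotic to $\kappa n^2/8$.*

The condition $N/m^2\to\infty$ in Corollary 2.4 comes only from the power $N^{3/2}$ in (9). If (9) held with $N^{1+o(1)}$, uniformly in $m$, then the proportion $2/3$ in Corollary 2.5 would become $1$.

Lemma 7.1 is the only part of the proof of Proposition 7.2 that uses the particular eigenvalues of a path. It would be interesting to find its analogue for boxes in $\mathbb Z^d$.
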